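\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\ecl}{\eta_{\rm cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lifshits tails at degenerate band edges]{Lifshits tails at degenerate band edges:\\ quantum-classical regimes caused by anisotropic dispersion}
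\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lifshits exponent of alloy-type Schr\"odinger operators at internal band edges where the effective mass degenerates or several bands meet. The impurity potential may have short range or decay algebraically, with a different exponent in each direction. The Lifshits exponent is read off from the volume of the largest ellipsoid which consists of low-lying quasi-momenta and fits into a box determined by the decay. We prove this for all such edges in dimensions $d\le4$, and in every dimension for edges which degenerate in at most three directions. For the remaining edges we obtain two-sided bounds, which still locate the boundary of the classical regime exactly. The main tool is an uncertainty principle for semialgebraic sets. It holds in a range of dimensions where the corresponding $\ell^2$ decoupling inequality is false.
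\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Near a band edge $E_0$ of a disordered solid, energy levels are produced by large regions which happen to be almost free of impurities. Such regions are rare. Lifshits \cite{Lif63} concluded that the increment $\Delta N(E)$ of the integrated density of states over $[E_0,E_0+E]$ is exponentially small. In its weakest quantitative form his prediction says that
\begin{equation}\label{eq:lif}
 \lim_{E\downarrow0}\frac{\log|\log\Delta N(E)|}{|\log E|}
\end{equation}
exists and is positive. This number is the Lifshits exponent.

At the bottom of the spectrum the exponent is known. It equals $d/2$ for an impurity potential $f$ of short range, and $d/(\alpha-d)$ if $f$ decays like $|x|^{-\alpha}$ with $d<\alpha<d+2$ \cite{DV75,Pas77,KS86,Mez87}. One speaks of a quantum and a classical tail, respectively. Kirsch and Warzel \cite{KW05} treated potentials which decay like $(\sum_k|x_k|^{\alpha_k})^{-1}$ and found the exponent
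\begin{equation}\label{eq:KW}
 \sum_{k=1}^d\max\Big\{\frac12,\beta_k\Big\},\qquad
 \beta_k:=\frac1{\alpha_k(1-\gamma)},\qquad\gamma:=\sum_{k=1}^d\frac1{\alpha_k}.
\end{equation}
Their idea is to give the empty region a separate length in each direction, namely the larger of the quantum length $E^{-1/2}$ and the classical length $E^{-\beta_k}$. The exponent is then read off from its volume. For the upper bound they use the tail of $f$ to replace the random potential by a weak one which averages over the classical lengths.

Internal edges are harder, because there the band functions need not have non-degenerate minima. For short-range $f$, Klopp \cite{Klo99} proved that the exponent is $d/2$ exactly when the density of states of the periodic background is non-degenerate. In \cite{Klo02} he treated isotropic algebraic decay, either at a non-degenerate edge or for sufficiently slow decay. Klopp and Wolff \cite{KWo02} dealt with degenerate edges in two dimensions, where the exponent depends on the band functions. The corresponding question in higher dimensions was left open. Localisation at such edges has since been proved by a method which avoids Lifshits tails \cite{ST20}. A recent preprint shows that non-degeneracy is generic \cite{TY26}, but this says nothing about a given degenerate edge.

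We carry the idea of \cite{KW05} over to this problem. The anisotropy now also comes from the kinetic energy, and its axes are not known in advance. We therefore optimise over all ellipsoids of quasi-momenta on which the band energy is at most $E$, subject to the classical lengths. The empty region is the dual ellipsoid. Theorem~\ref{thm:main} shows that this gives the exponent if $d\le4$, and for arbitrary $d$ if the edge degenerates in at most three directions. In particular, an isotropic impurity potential can produce a mixed quantum-classical tail. For $d\ge5$ and four or more degenerate directions we do not determine the exponent in general. There we prove bounds which show that a Lifshits tail occurs and decide whether it is classical.

The difficulty is to exclude that a superposition of many wave packets fits into a much smaller region than a single one. Uncertainty principles were brought to bear on such questions in \cite{SVW98,KWo02}. Ours is Proposition~\ref{prop:UP}. In three variables it could be derived from the $\ell^2$ decoupling theorem of Guth, Maldague and Oh \cite{GMO24}, which builds on \cite{BD15,LY21}. They also show that this theorem has no analogue in four variables. We get around that by letting the partition of momentum space depend on the function. The proof uses the broad-narrow method of Bourgain and Guth \cite{BG11}, a variant of the multilinear inequality of \cite{BCT06} proved along the lines of \cite{Gut15}, and polynomial partitioning \cite{GK15,Gut16}.

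\section{Basic quantities and main result}

We write $\Lambda_j:=j+[-\frac12,\frac12[^d$ for $j\in\Z^d$. The closed unit ball is $\B$, and $X^\delta$ is the closed $\delta$-neighbourhood of a set $X$. Positive constants $c,C$ may change from line to line.

\subsection{Random potentials}

Let $U$ be real, bounded and $\Z^d$-periodic. On $L^2(\R^d)$ we consider
\[
 H_\omega:=H_0+V_\omega,\qquad H_0:=-\Delta+U,\qquad
 V_\omega:=\sum_{j\in\Z^d}q_j(\omega)f(\cdot-j).
\]

\begin{assumption}\label{ass:q}
The $q_j$ are independent and identically distributed in $[0,1]$, with $\bar q:=\EE q_0>0$. For some $\kappa>0$ and all small $\ve>0$ one has $\PP\{q_0\le\ve\}\ge\ve^\kappa$.
\end{assumption}

For $\alpha\in\,]0,\infty]^d$ put $a_\alpha(x):=(1+\sum_k|x_k|^{\alpha_k})^{-1}$. Here $|t|^\infty$ means $0$ for $|t|<1$ and $\infty$ otherwise.

\begin{assumption}\label{ass:f}
The function $f\ge0$ is measurable. There is $\alpha\in\,]0,\infty]^d$ with $\gamma=\sum_k1/\alpha_k<1$ such that:
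\begin{enumerate}
\item[(i)] $f(x+j)\ge c\,a_\alpha(j)$ for all $j\in\Z^d$ and all $x$ in some non-empty open $G\subset\Lambda_0$;
\item[(ii)] $f\le C_{\alpha'}a_{\alpha'}$ for every $\alpha'$ with finite entries $0<\alpha'_k\le\alpha_k$.
\end{enumerate}
\end{assumption}

Compactly supported and rapidly decaying $f$ correspond to $\alpha_1=\dots=\alpha_d=\infty$. With $\beta_k$ from \eqref{eq:KW} we define the classical exponent and the classical box in momentum space,
\[
 \ecl:=\sum_k\beta_k=\frac\gamma{1-\gamma},\qquad
 \mathcal C_E:=\prod_k[-E^{\beta_k},E^{\beta_k}].
\]

\subsection{Band edges and the integrated density of states}

We shift the energy so that $E_0=0$. As usual, we require that the disorder does not close the gap below the edge. Let $W:=\sum_jf(\cdot-j)$, which is bounded.

\begin{assumption}\label{ass:gap}
One has $0\in\spec H_0$. There is $\lambda>0$ such that $\spec(H_0+tW)$ does not meet $[-2\lambda,0[$ for any $t\in[0,1]$.
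\end{assumption}

The increment of the integrated density of states is given by \cite{PF92}
\begin{equation}\label{eq:N}
 \Delta N(E):=\EE\,\big\|1_{\Lambda_0}1_{[0,E]}(H_\omega)\big\|_{\rm HS}^2 .
\end{equation}
Let $H_0(\theta):=(-i\nabla+\theta)^2+U$ on $L^2(\R^d/\Z^d)$. The low-lying quasi-momenta form the $2\pi\Z^d$-periodic set
\[
 \Omega_E:=\{\theta\in\R^d:\ \spec H_0(\theta)\cap[0,E]\ne\emptyset\}.
\]
Our central quantity is the largest volume of an ellipsoid in $\Omega_E$ which fits into the classical box,
\begin{equation}\label{eq:m}
 m(E):=\sup\big\{|T\B|:\ \theta\in\R^d,\ T\in\R^{d\times d},\
 \theta+T\B\subset\Omega_E,\ T\B\subset\mathcal C_E\big\}.
\end{equation}

We say that the edge has \emph{at most $n$ soft directions} if there are finitely many smooth maps $[0,1]^n\to\R^d$ such that, for small $E$, every point of $\Omega_E\cap[-\pi,\pi]^d$ is within $C\sqrt E$ of one of their images. This always holds with $n=d$. By the implicit function theorem it also holds if, at every point of $\Omega_0$, the eigenvalue $0$ is simple and the Hessian of the band function has rank at least $d-n$. No condition is placed on higher derivatives.

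\subsection{Lifshits tails}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:q}--\ref{ass:gap} hold. Then
\[
 \eta:=\lim_{E\downarrow0}\frac{\log m(E)}{\log E}
\]
exists, is positive and finite, and satisfies $\eta\ge\ecl$.
\begin{enumerate}
\item[(i)] If $d\le4$, or if $d$ is arbitrary and the edge has at most three soft directions, then
\[
 \lim_{E\downarrow0}\frac{\log|\log\Delta N(E)|}{|\log E|}=\eta .
\]
\item[(ii)] In every dimension and at every such edge, the lower and the upper limit of this quotient lie in $[\ecl+(\eta-\ecl)/d,\ \eta]$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $\Omega_E$ is comparable to finitely many balls of radius $\sqrt E$, then $\eta$ is given by \eqref{eq:KW}. In general \eqref{eq:KW} is an upper bound on $\eta$, by Lemma~\ref{lem:bloch}(i). If all $\beta_k$ are rational, so is $\eta$.

(ii) By part (ii), the limit \eqref{eq:lif} equals $\ecl$ if and only if $\eta=\ecl$. For isotropic decay, $\alpha_k=\alpha$, this is explicit. The argument for Lemma~\ref{lem:bloch}(iii) shows that the inradius of $\Omega_E$ is of order $E^{1/\varrho}$ for some $\varrho\ge2$. Since $\beta_k=1/(\alpha-d)$, the tail is classical if and only if
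\[
 \alpha\le d+\varrho .
\]
This replaces the threshold $d+2$, in all dimensions and with no condition on soft directions.
\end{remarks}

As an illustration, suppose that the band function is comparable to $\dist(\theta,S)^2$, where $S$ is a round sphere of dimension $1\le n\le\min\{3,d-1\}$. Let the decay be isotropic. An ellipsoid in $\Omega_E$ has diameter $O(E^{1/4})$, and $d-n$ of its semi-axes are $O(E^{1/2})$. Both bounds are attained simultaneously. This gives three regimes:
\[
\begin{array}{lll}
\textbf{Quantum regime:}&d+4\le\alpha,&\eta=\dfrac{d-n}2+\dfrac n4,\\[2ex]
\textbf{Quantum-classical regime:}\quad&d+2<\alpha<d+4,\quad&\eta=\dfrac{d-n}2+\dfrac n{\alpha-d},\\[2ex]
\textbf{Classical regime:}&d<\alpha\le d+2,&\eta=\dfrac d{\alpha-d}.
\end{array}
\]

\section{Basic inequalities and auxiliary results}

From now on $E>0$ is small, and $\Pi_E:=1_{[0,E]}(H_0)$.

\subsection{Elementary facts about the impurity potential and Bloch functions}

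The first lemma identifies the classical lengths of \cite{KW05}. Put
\[
 B_E:=\{j\in\Z^d:|j_k|<E^{-\beta_k}\text{ for all }k\},\qquad
 w_j^E:=\frac1{\#B_E}\sum_{i\in B_E}1_{G+j+i}.
\]
Note that $\sum_jw_j^E=1_{G+\Z^d}$.

\begin{lemma}\label{lem:f}
{\rm(i)} One has $f(\cdot-j)\ge cE\,w_j^E$.

{\rm(ii)} For $\ve>0$, the sum of $\sup_{\Lambda_j}f$ over all $j$ with $|j_k|>E^{-\beta_k-\ve}$ for some $k$ is at most $C_\ve E$.
\end{lemma}

\begin{proof}
On $B_E$ we have $a_\alpha\ge cE^{1/(1-\gamma)}=cE^{1+\ecl}\ge cE/\#B_E$. This gives (i).

For (ii) choose a finite $\alpha'\le\alpha$ whose parameters satisfy $\gamma'<1$ and $\beta_k'\le\beta_k+\ve$. The sites in question obey $a_{\alpha'}(j)\le s_0:=E^{1/(1-\gamma')}$. At most $Cs^{-\gamma'}$ sites have $a_{\alpha'}(j)\ge s$. Dyadic summation gives the bound $Cs_0^{1-\gamma'}=CE$.
\end{proof}

We recall some Floquet theory \cite{Kuc16}. Near a point of $\Omega_0$, the spectral subspace of $H_0(\theta)$ for the eigenvalues close to $0$ has an orthonormal basis $e_1(\theta),\dots,e_M(\theta)$ which is real analytic in $\theta$. In this basis $H_0(\theta)$ is an analytic Hermitian matrix $h(\theta)\ge0$, and $\Omega_E$ is locally $\{\min\spec h\le E\}$. Finitely many such charts cover $\Omega_E$ modulo $2\pi\Z^d$.

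\begin{lemma}\label{lem:bloch}
{\rm(i)} For every $C$ there is $C'$ with $(\Omega_E)^{C\sqrt E}\subset\Omega_{C'E}$.

{\rm(ii)} There is $c_0>0$ with $\Pi_E1_{G+\Z^d}\Pi_E\ge c_0\Pi_E$.

{\rm(iii)} One has $m(E)\sim cE^\eta$ for some $\eta>0$ with $\eta\ge\ecl$.
\end{lemma}

\begin{proof}
Since $h\ge0$, we have $h(\theta+y)\le h(\theta+y)+h(\theta-y)\le2h(\theta)+C|y|^2$. This proves (i).

By unique continuation, no eigenfunction of $H_0(\theta)$ vanishes on $G$. So the matrix $\langle e_a,1_Ge_b\rangle$ is positive definite on $\Omega_0$, and hence uniformly so nearby. This proves (ii), because $1_{G+\Z^d}$ acts fibrewise.

The function $m$ is positive by (i). It is definable in the real field expanded by restricted analytic functions and real powers. Every positive definable function is asymptotic to a multiple of a power, and the exponent is rational if only rational powers are used \cite{Mil94}. Since $H_0$ has no eigenvalues \cite{Tho73,Kuc16}, $\Omega_0$ is a null set. Thus $m(E)\to0$ and $\eta>0$. Finally, $m(E)\le|\mathcal C_E|$ gives $\eta\ge\ecl$.
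\end{proof}

\subsection{A basic inequality at the band edge}

The next lemma takes the place of bracketing.

\begin{lemma}\label{lem:edge}
Let $0\le V\le W$ and $H:=H_0+V$. Then $\spec H$ does not meet $]-\lambda,0[$. If $\|\phi\|=1$ and $\|H\phi\|\le2E$, then for $0<F\le1$
\[
 \langle\phi,V\phi\rangle\le CE,\qquad\|(1-\Pi_F)\phi\|^2\le CE/F .
\]
The constant does not depend on $V$.
\end{lemma}

\begin{proof}
Let $R:=(H_0+\lambda)^{-1}$, so that $S:=\lambda^{-1}-R\ge0$. By Assumption~\ref{ass:gap}, $1+tW^{1/2}RW^{1/2}$ is invertible for all $t\in[0,1]$. Hence $W^{1/2}RW^{1/2}\ge-1+c$ with $0<c<1$. It follows that $c\le1+V^{1/2}RV^{1/2}\le C$. Therefore
\[
 (H+\lambda)^{-1}=R-RV^{1/2}(1+V^{1/2}RV^{1/2})^{-1}V^{1/2}R
\]
is bounded uniformly in $V$, and
\[
 \lambda^{-1}H(H+\lambda)^{-1}=\lambda^{-1}-(H+\lambda)^{-1}\ge S+cRVR\ge0 .
\]
This proves the first claim and gives $\langle\phi,S\phi\rangle+\|V^{1/2}R\phi\|^2\le CE$. To finish, use $S\ge cF(1-\Pi_F)$, the identity $\phi=\lambda R\phi+\lambda S\phi$, and $S^2\le CS$.
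\end{proof}

\subsection{An uncertainty principle}

Throughout the paper $p:=8/3$. For bounded measurable $\Omega\subset\R^d$ and $0<\ve<1/8$ we set
\[
 A(\Omega):=\sup\{\|u\|_p:\|u\|_2\le1,\ \hat u=0\text{ off }\Omega\},\qquad
 A_\ve(\Omega):=\sup_K|K|^{-\ve}A(\Omega\cap K),
\]
where $K$ runs over convex bodies. The function $A$ is monotone and subadditive. It satisfies $A(T\Omega)=|\det T|^{1/8}A(\Omega)$ for affine $T$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{eq:HY}
 A(\Omega)\le C|\Omega|^{1/8},
\end{equation}
so that $A_\ve(\Omega)<\infty$. We want to replace $|\Omega|$ in \eqref{eq:HY} by the volume of an inscribed ellipsoid.

The complexity of a semialgebraic set is a bound on the number and the degrees of the polynomials defining it. We use the following standard facts \cite{BCR98,YC04}, in which all constants depend only on complexity and dimension. Affine images and neighbourhoods have bounded complexity, and so do suitable sections of semialgebraic maps. A set with empty interior, in particular a boundary, lies in the zero set of a non-zero polynomial of bounded degree. A subset of a fixed ball with volume $v$ contains a ball of radius $cv$.

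\begin{proposition}\label{prop:UP}
Let $Y\subset\R^d$ be compact and semialgebraic. Suppose that $d\le4$ or $\dim Y\le3$. Let $\delta\ge0$ and let $K_0$ be a convex body. Denote by $M$ the supremum of the volumes of those ellipsoids in $Y^{2\delta}$ which have a translate in $K_0$. Then
\[
 A(Y^\delta\cap K_0)\le C|K_0|^\ve M^{1/8-\ve},
\]
where $C$ depends only on $d$, $\ve$ and the complexity of $Y$.
\end{proposition}

A \emph{$k$-cylinder of degree $D$} is the zero set of $P\circ\pi$, where $\pi:\R^d\to\R^k$ is linear and onto and $P\ne0$ is a real polynomial of degree at most $D$. We call a compact set $Z$ \emph{negligible} if, for every $\ve$,
\[
 \lim_{\delta\downarrow0}\ \sup_{|\Omega|>0}\frac{A(\Omega\cap Z^\delta)}{A_\ve(\Omega)}=0 .
\]

\begin{proposition}\label{prop:neg}
For $k\le\min\{4,d\}$, compact subsets of $k$-cylinders are negligible.
\end{proposition}

\begin{proof}
See Appendix~\ref{app}.
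\end{proof}

This qualitative statement becomes uniform when it is applied on an optimal convex set.

\begin{lemma}\label{lem:opt}
Suppose that compact subsets of $k$-cylinders are negligible. For all $D$ and $\ve$ there is $\delta_0\in\,]0,1[$ with the following property. Let $\Omega$ have positive measure and lie in a convex body $K_0$. Then there are a convex body $K\subset K_0$ and an affine map $T$ with $\B\subset TK\subset d\B$ such that
\begin{equation}\label{eq:opt}
 A(\Omega)\le2\,(|K_0|/|K|)^\ve A(\Omega\cap K),
\end{equation}
and $T(\Omega\cap K)$ is not contained in $Z^{\delta_0}$ for any $k$-cylinder $Z$ of degree $D$.
\end{lemma}

\begin{proof}
Choose $K$ with $|K|^{-\ve}A(\Omega\cap K)\ge A_\ve(\Omega)/2$. We may intersect it with $K_0$. Then \eqref{eq:opt} holds, and John's theorem provides $T$. By scaling, $\Omega':=T(\Omega\cap K)$ satisfies $A_\ve(\Omega')\le CA(\Omega')$.

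If there were no $\delta_0$, we would find such sets $\Omega'_n$ within $1/n$ of cylinders $\{P_n\circ\pi_n=0\}$. Take the rows of $\pi_n$ orthonormal and normalise the coefficients of $P_n$. Along a subsequence, $\pi_n\to\pi$ and $P_n\to P\ne0$. Then $\Omega'_n$ eventually lies in any given neighbourhood of $\{P\circ\pi=0\}\cap d\B$. This set is negligible, so $A(\Omega_n')/A_\ve(\Omega_n')\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UP}]
We may assume that $\Omega:=Y^\delta\cap K_0$ has positive measure. Apply Lemma~\ref{lem:opt} with $k=\min\{4,d\}$ and with $D$ large in terms of the complexity. Write $T(Y^\delta)=TY+\mathcal E$ with a centred ellipsoid $\mathcal E$. Let $l$ be the number of its semi-axes of length at most $\delta_0$.

If $l\ge5$, then $\dim Y\le3$. The projection of $TY$ to four of the short axes then has empty interior. So $T(Y^\delta)$ is within $\delta_0$ of a $4$-cylinder of degree $D$, which is excluded. Thus $l\le4$.

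Let $X$ be the projection of $T(Y^\delta)\cap d\B$ to the $l$ short axes. If $l\ge1$, the lemma shows that $X$ is not within $\delta_0$ of its boundary. So $X$ contains a ball of radius $\delta_0$. Above each point of $X$, the set $T(Y^{2\delta})\cap(d+1)\B$ contains a $(d-l)$-dimensional ball of radius $\delta_0$. This set therefore has volume at least $c$, also if $l=0$. Hence it contains a ball of some fixed radius $c\le1$.

Pulling this ball back gives $M\ge c|K|$. The claim follows from \eqref{eq:opt} and \eqref{eq:HY}.
\end{proof}

We also record local orthogonality. Fix an even Schwartz function $\varphi\ge0$ on $\R$ with $\varphi\ge1$ on $[-1,1]$ and with Fourier support in $[-1,1]$. Let $u_Q$ be the Fourier restrictions of $u$ to the tiles of a grid of translates of $\prod_k[-s_k,s_k]$. Put $\varphi_s(x):=\prod_ks_k^{1/2}\varphi(s_kx_k)$. The functions $\varphi_s(\cdot-x)u_Q$ have boundedly overlapping Fourier supports. Plancherel's theorem and Minkowski's inequality thus give
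\begin{equation}\label{eq:LO}
 \big\||u|^2*\varphi_s^2\big\|_{p/2}\le C\sum_Q\|u_Q\|_p^2 .
\end{equation}

\section{Upper bound}

Put $\eta_*:=\eta$ under the hypothesis of Theorem~\ref{thm:main}(i), and $\eta_*:=\ecl+(\eta-\ecl)/d$ otherwise. In both cases $\eta_*>0$. We fix $\eta'\in\,]0,\eta_*[$.

\subsection{Spreading of states near the edge}

\begin{lemma}\label{lem:spread}
Let $\psi=\Pi_E\psi$ with $\|\psi\|\le1$, and put $b_j(\psi):=\langle\psi,w_j^E\psi\rangle$. Then $\|b(\psi)\|_{\ell^{4/3}}\le E^{\eta'/4}$ for small $E$.
\end{lemma}

\begin{proof}
Expand $\psi(\cdot+j)|_{\Lambda_0}$ in an orthonormal basis of $L^2(\Lambda_0)$. As a function of $j$, each coefficient is the restriction to $\Z^d$ of a function $u$ with Fourier support in $\Omega_E':=\Omega_E\cap[-\pi,\pi]^d$. The norms $\|u\|_2^2$ add up to $\|\psi\|^2$.

For functions with Fourier support in a fixed bounded set, the $\ell^q(\Z^d)$-norm is bounded by a multiple of the $L^q$-norm. With $s_k=E^{\beta_k}$ this gives
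\[
 \frac1{\#B_E}\sum_{i\in B_E}|u(j+i)|^2\le C\,(|u|^2*\varphi_s^2)(j).
\]
We use the same fact once more, apply \eqref{eq:LO} and sum over the basis. The result is
\begin{equation}\label{eq:bA}
 \|b(\psi)\|_{\ell^{4/3}}\le C\sup_{K_0}A(\Omega_E'\cap K_0)^2,
\end{equation}
where $K_0$ runs over the translates of $\mathcal C_E$.

Now take the maps from the definition of soft directions. We use $n=3$ if $d\ge5$ and this is possible, and $n=d$ otherwise. Split $[0,1]^n$ into $O(E^{-n\ve})$ cubes of side at most $E^\ve$. On each cube replace the map by a Taylor polynomial of degree $\lceil1/\ve\rceil$. The error is $O(E)$.

Keep only those images $Y_1$ which come within $\delta:=C\sqrt E$ of $\Omega_E'$. Each of them lies in a chart. There $h$ differs by $O(E)$ on $Y_1$ from a Taylor polynomial $\tilde h$ of the same degree. Put
\[
 Y:=\{\theta\in Y_1:\min\spec\tilde h(\theta)\le C_1E\}.
\]
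These sets have bounded complexity and dimension at most $n$. By Lemma~\ref{lem:bloch}(i) we can choose the constants so that the sets $Y^\delta$ cover $\Omega_E'$ and $Y^{2\delta}\subset\Omega_{C_2E}$.

In case (i), Proposition~\ref{prop:UP} gives $A(Y^\delta\cap K_0)\le Cm(C_2E)^{1/8-\ve}$. In general, let $v:=|Y^\delta\cap K_0|/|K_0|$. Rescaling $K_0$ to a cube shows that $Y^\delta\cap K_0$ contains an ellipsoid of volume $cv^d|K_0|$. Hence $v\le CE^{(\eta-\ecl)/d}$, and we apply \eqref{eq:HY}. In both cases $A(\Omega_E'\cap K_0)\le C_\ve E^{\eta_*/8-C\ve}$. It remains to insert this in \eqref{eq:bA} and take $\ve$ small.
\end{proof}

\subsection{A large-deviation estimate}

We use two results from probability. The first is the non-commutative Khintchine inequality \cite{LP86,Buc05}. For finitely many self-adjoint Hilbert--Schmidt operators $A_j$ and independent random signs,
\begin{equation}\label{eq:NCK}
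 \EE\tr\Big(\sum_j\pm A_j\Big)^{2n}\le(2n)^n\tr\Big(\sum_jA_j^2\Big)^n .
\end{equation}
The second is a form of Talagrand's inequality \cite[Thm.~6.10]{BLM13}. Let $\Phi$ be a convex function of finitely many independent variables in $[0,1]$, with Euclidean Lipschitz constant $\ell$. Then
\begin{equation}\label{eq:Tal}
 \PP\{\Phi>\EE\Phi+s\}\le\exp(-s^2/2\ell^2).
\end{equation}

\begin{proposition}\label{prop:LD}
Let $L:=E^{-\eta-2}$. Outside an event of probability at most $\exp(-cE^{-\eta'})$, one has $\|H_\omega\phi\|\ge2E\|\phi\|$ for all $\phi\in H^2(\R^d)$ supported in $[-L,L]^d$.
\end{proposition}

\begin{proof}
Let $F:=C_3E$ with a large constant $C_3$. We use $\Pi$, $w_j$ and $b_j$ at energy $F$ and put $\mu:=F^{\eta'}$. Let $J$ be the set of sites $j$ for which $w_j$ does not vanish on $[-L,L]^d$. Then $\#J\le E^{-C}$.

Suppose that a normalised $\phi$ violates the inequality, and put $\psi:=\Pi\phi$. Lemmas~\ref{lem:edge} and \ref{lem:f}(i) give
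\[
 \|\phi-\psi\|^2+\sum_{j\in J}q_j\langle\phi,w_j\phi\rangle\le C/C_3 .
\]
On the support of $\phi$ we have $\sum_{j\in J}w_j=1_{G+\Z^d}$. So Lemma~\ref{lem:bloch}(ii) shows that, for large $C_3$,
\begin{equation}\label{eq:dev}
 \sum_{j\in J}(\bar q-q_j)\,b_j(\psi)\ge4s,\qquad s:=\bar qc_0/8 .
\end{equation}

The left-hand side equals $\langle\psi,X\psi\rangle$, where $X:=\sum_{j\in J}(\bar q-q_j)T_j$ and $T_j:=\Pi w_j\Pi\ge0$. We have $\sum_jT_j\le1$ and $\tr T_j\le C$. Lemma~\ref{lem:spread} gives $\|T_j\|\le\mu^{1/4}$. Hence $\tr(\sum_{j\in J}T_j^2)^n\le C\mu^{n/4}\#J$. Symmetrisation and \eqref{eq:NCK} with $n=\lceil\log\#J\rceil$ yield
\[
 \EE\|X\|\le C\mu^{1/8}|\log E|^{1/2}<s .
\]

Put $t:=\mu/s^3$. By Lemma~\ref{lem:spread}, the terms $b_j(\psi)$ which exceed $t$ add up to at most $(\mu/t)^{1/3}=s$. Define
\[
 \Phi(q):=\sup_{\psi=\Pi\psi,\ \|\psi\|\le1}\ \sum_{j\in J:\ b_j(\psi)\le t}(\bar q-q_j)\,b_j(\psi).
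\]
Then $\EE\Phi<2s$, whereas \eqref{eq:dev} implies $\Phi\ge3s$. The function $\Phi$ is convex. Its Lipschitz constant is at most $\sqrt t$, since $\sum_jb_j\le1$. By \eqref{eq:Tal}, $\PP\{\Phi\ge3s\}\le\exp(-s^5/2\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- first part}

Let $P:=1_{[0,E]}(H_\omega)$ and $a(r):=\|1_{[-r,r]^d}P\|_{\rm HS}$. The heat kernel bound gives $a(r)^2\le Cr^d$ for all $\omega$.

Let $\omega$ be outside the event in Proposition~\ref{prop:LD}. For $\ell\ge1$ and $r+2\ell\le L$, choose a cut-off $\chi$ which equals $1$ on $[-r,r]^d$ and is supported in $[-r-\ell,r+\ell]^d$. We take its first and second derivatives to be $O(1/\ell)$. Then
\[
 2E\|\chi P\|_{\rm HS}\le\|H_\omega\chi P\|_{\rm HS}\le E\|\chi P\|_{\rm HS}+\|[\Delta,\chi]P\|_{\rm HS}.
\]
The $L^2$-norm of $\nabla\psi$ on a cube is bounded by those of $\psi$ and $H_\omega\psi$ on its unit neighbourhood. Applying this to an orthonormal basis of the range of $P$ bounds the last term by $C\ell^{-1}a(r+2\ell)$.

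With $\ell=2C/E$ we obtain $a(r)\le a(r+2\ell)/2$. Iteration gives $a(1)^2\le CL^de^{-cEL}$. Therefore
\[
 \Delta N(E)\le C\exp(-cE^{-\eta'})+CL^d\exp(-cE^{-\eta-1}).
\]
Since $\eta'<\eta_*$ was arbitrary, the lower limit in Theorem~\ref{thm:main} is at least $\eta_*$. \qed

\section{Lower bound}

\subsection{A trial function}

Choose $\theta_0$ and $T$ as in \eqref{eq:m} with $|T\B|\ge m(E)/2$. Since $\|T\|\le C$, the dual ellipsoids $S(\rho):=\{j\in\Z^d:|T^tj|\le\rho\}$ satisfy
\begin{equation}\label{eq:count}
 \#S(\rho)\le C\rho^d/m(E)\qquad(\rho\ge1).
\end{equation}

\begin{lemma}\label{lem:trial}
For $\ve>0$ and small $E$ there is a normalised $\psi$ with
\[
 \|H_0\psi\|\le CE,\qquad\sum_{j\notin S(E^{-2\ve})}\|1_{\Lambda_j}\psi\|^2\le E^2 .
\]
\end{lemma}

\begin{proof}
Put $\theta(y):=\theta_0+E^\ve Ty$ for $y\in\B$. These points lie in one chart. Where bands meet, the eigenvectors of $h$ need not be smooth, so we use an adjugate matrix instead.

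Let $\tilde h(y)$ be a Taylor polynomial of $h(\theta(y))$ with error at most $E$. Its degree depends only on $\ve$. The matrix $\mathcal M:=\tilde h+2E$ is positive, and its lowest eigenvalue is at most $4E$. Hence $\det\mathcal M\le4E\|\operatorname{adj}\mathcal M\|$ on $\B$. Let $v$ be the column of $\operatorname{adj}\mathcal M$ with the largest $L^2(\B)$-norm, divided by that norm. From $\mathcal M\operatorname{adj}\mathcal M=\det\mathcal M$ we get $\|hv\|_{L^2(\B)}\le CE$.

Fix $0\ne\zeta\in C_c^\infty(\B)$. As $v$ is a normalised polynomial of bounded degree, $\|\zeta v\|_2\ge c$ and all derivatives of $\zeta v$ are bounded. Define
\[
 \psi(x):=|\det(E^\ve T)|^{1/2}\int e^{i\theta(y)\cdot x}\zeta(y)\sum_av_a(y)\,e_a(\theta(y),x)\,dy .
\]
The Floquet transform is unitary up to a constant. Thus $c\le\|\psi\|\le C$ and $\|H_0\psi\|\le CE$. Integration by parts in $y$ gives, for every $n$,
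\[
 \|1_{\Lambda_j}\psi\|^2\le C_n|\det(E^\ve T)|\,(1+E^\ve|T^tj|)^{-n}.
\]
Sum with the help of \eqref{eq:count}, take $n$ large, and normalise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- final part}

Put $S:=S(E^{-2\ve})$ and $S':=S((d+1)E^{-2\ve})$. Consider the event that $q_j\le E$ for all $j\in S'$. Its probability is at least $E^{\kappa\#S'}$.

Since $T\B\subset\mathcal C_E$, we have $|T^tj|\le\sum_kE^{\beta_k}|j_k|$. So if $i\in S$ and $j\notin S'$, then $|i_k-j_k|>E^{-\beta_k-2\ve}$ for some $k$. On our event, Lemma~\ref{lem:f}(ii) therefore gives $V_\omega\le CE$ on $\Lambda:=\bigcup_{i\in S}\Lambda_i$. The function from Lemma~\ref{lem:trial} then satisfies $\|H_\omega\psi\|\le C_4E$.

Let $P:=1_{[0,2C_4E]}(H_\omega)$. By Lemma~\ref{lem:edge}, $\|(1-P)\psi\|\le1/2$. Hence $\|1_\Lambda P\|_{\rm HS}\ge\|1_\Lambda P\psi\|\ge1/4$. Stationarity and \eqref{eq:count} now give
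\[
 \Delta N(2C_4E)\ge\frac{E^{\kappa\#S'}}{16\,\#S}\ge\exp\big(-C|\log E|\,E^{-\eta-2d\ve}\big).
\]
As $\ve$ was arbitrary, the upper limit in Theorem~\ref{thm:main} is at most $\eta$. Together with Lemma~\ref{lem:bloch}(iii) and the first part, this proves the theorem. \qed

\appendix
\section{Proof of negligibility of cylinders}\label{app}

We prove Proposition~\ref{prop:neg} by induction on $k$. For $k=1$, the set $Z^\delta$ is covered by boundedly many convex sets of volume $O(\delta)$, and the claim is clear. Let $2\le k\le4$ and assume the claim for $k-1$.

\subsection{Reduction to a patch}

We first make the induction hypothesis quantitative. It matters that the exponent does not depend on the degree.

\begin{lemma}\label{lem:wall}
Let $\Omega$ lie in a fixed ball and let $Z$ be a $(k-1)$-cylinder of degree $D$. Then $A(\Omega\cap Z^s)\le C_{D,\ve}\,s^{\ve/2}A_\ve(\Omega)$.
\end{lemma}

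\begin{proof}
Apply Lemma~\ref{lem:opt} to $\Omega\cap Z^s$, with $\ve/2$ in place of $\ve$. The linear part of $T$ has norm at most $C/|K|$. So $T(Z^s)$ is within $Cs/|K|$ of the cylinder $TZ$, which forces $|K|\le Cs$. By \eqref{eq:opt}, $A(\Omega\cap Z^s)\le C|K|^{\ve/2}A_\ve(\Omega)$.
\end{proof}

Finite unions of negligible sets are negligible. Suppose that $Z_0\subset Z$ is negligible and that every other point of $Z$ has a negligible neighbourhood in $Z$. Then $Z$ is negligible: remove a small neighbourhood of $Z_0$ and cover the compact remainder.

We may assume that $\pi$ is the projection to the first $k$ coordinates. The other $d-k$ variables range over a fixed ball and are suppressed until the end. Outside a closed semialgebraic set of dimension at most $k-2$, the set $\{P=0\}\subset\R^k$ is an analytic hypersurface whose second fundamental form has locally constant rank $r$. The exceptional set lies in a $(k-1)$-cylinder. So does a piece of the hypersurface which is everywhere tangent to a fixed non-zero vector.

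It therefore suffices to treat a small piece of a graph
\[
 \xi_k=\phi(a,b),\qquad(a,b)\in\R^r\times\R^{k-1-r},\qquad1\le r\le3,
\]
with no such tangent vector and with $\partial_a^2\phi$ invertible.

We use $g:=\partial_a\phi$ and $b$ as coordinates on a small product of open cubes $\cG'\times\cB'$. The second $b$-derivative of the partial Legendre transform $a\cdot g-\phi$ is minus the Schur complement of $\partial_a^2\phi$ in the Hessian. It vanishes, because the Hessian has rank $r$. Hence $a=a(g,b)$ is affine in $b$, and the normal
\[
 \nu=(g,\partial_b\phi,-1)
\]
depends on $g$ only. We may assume $\|H^{-1}\partial_ga-1\|\le1/2$ for a constant matrix $H$.

Let $\cG,\cB$ be the concentric closed cubes of half the size. From now on $Z$ is the part of the graph over $\cG\times\cB$. Its part with a given value of $g$ is the \emph{leaf} $Z_g$. We regard $g$ as a function on the neighbourhood $\{(g,b)\in\cG'\times\cB',\ |\xi_k-\phi|<1\}$ of $Z$.

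There are $c_1\in\,]0,1[$ and $D_0$ such that, for small $w$ and every unit vector $e\in\R^k$,
\begin{equation}\label{eq:loj}
 \{g\in\cG:|e\cdot\nu(g)|\le w\}\subset\Gamma^{s/2},\qquad s:=w^{c_1},
\end{equation}
where $\Gamma$ is the zero set of a non-zero polynomial of degree at most $D_0$. Indeed, the supremum over $e$ of the inradius of the set on the left is a semialgebraic function of $w$. It tends to zero by compactness, since the analytic function $e\cdot\nu$ never vanishes identically. So it is bounded by a positive power of $w$, and we choose $\Gamma$ to contain the boundary.

\subsection{A multilinear inequality}

On $\R^l$ let $\rho_t(x):=\prod_i\frac{t}{\pi(t^2+x_i^2)}$.

\begin{lemma}\label{lem:multi}
Let $1\le l\le4$, $C_0\ge1$ and $\ve'>0$. There are $\varkappa\in\,]0,1[$ and $C$ such that the following holds for all $0<\delta<\varkappa$. Let $u_1,\dots,u_l$ be $L^2$-functions on $\R^l$ with values in a Hilbert space. Suppose that, in each cube of side $\sigma\in[\delta/\varkappa,1]$, the $i$-th coordinates of the points of $\operatorname{supp}\hat u_i$ lie in $C_0$ intervals of length $\varkappa\sigma$. Then
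\[
 \int\prod_i(|u_i|^2*\rho_1)^{p/2l}\le C\delta^{-\ve'}\int\prod_i(|u_i|^2*\rho_{1/\delta})^{p/2l}.
\]
\end{lemma}

\begin{proof}
Let $1\le t\le\varkappa/\delta$. Let $\rho_{t,i}$ be $\rho_t$ with $t$ replaced by $t/\varkappa$ in the $i$-th factor. Put $v:=u_i\,\varphi(\varkappa x_i/t)\prod_{j\ne i}\varphi(x_j/t)$.

Every segment of length $2/t$ in the $i$-th direction meets $\operatorname{supp}\hat v$ in measure at most $CC_0\varkappa/t$. The Cauchy--Schwarz inequality on the Fourier side gives $\|\varphi(x_i/t)v\|_2^2\le CC_0\varkappa\|v\|_2^2$. So the mean of $|u_i|^2$ over $[-t,t]^l$ is at most $CC_0(|u_i|^2*\rho_{t,i})(0)$. Translating and convolving with $\rho_t$, we obtain
\[
 |u_i|^2*\rho_t\le CC_0\,|u_i|^2*\rho_{t,i}.
\]

On a cube of side $t/\varkappa$, the right-hand side is independent of $x_i$ up to a constant factor. Its mean over the cube is at most $CC_0\,|u_i|^2*\rho_{t/\varkappa}$ at every point of the cube. Since $(l-1)p/2l\le1$, the Loomis--Whitney and Jensen inequalities on each cube give
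\[
 \int\prod_i(|u_i|^2*\rho_t)^{p/2l}\le(CC_0)^{p/2}\int\prod_i(|u_i|^2*\rho_{t/\varkappa})^{p/2l}.
\]
For $l=1$ this is immediate. Choose $\varkappa$ with $(CC_0)^{p/2}\le\varkappa^{-\ve'}$ and iterate. A last change of scale by a factor less than $1/\varkappa$ costs a constant.
\end{proof}

\subsection{Broad and narrow families}

For small $w$ let $\cT=\cT_w:=\cG\cap w^4\Z^r$. A \emph{$w$-family} is a collection $u=(u_\tau)_{\tau\in\cT}$ in $L^2(\R^k)$ such that $\hat u_\tau$ is supported within $Cw^4$ of the leaf $Z_\tau$. The constant here will be increased finitely many times. For $O\subset\cT$ we write $u_O:=\sum_{\tau\in O}u_\tau$.

The family is \emph{$l$-narrow} if there is an $l$-dimensional subspace $\cV$ with $\dist(\nu(\tau),\cV)\le w$ whenever $u_\tau\ne0$. A seminorm on $w$-families is \emph{admissible} if it has the form $[u]^p=\sum_{O\subset\cT}c_O\|u_O\|_p^p$ with $c_O\ge0$, and
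\[
 \max_\tau\|u_\tau\|_p\le[u]\le w^{-50}\max_\tau\|u_\tau\|_p .
\]

For a subspace $\cV$ put $Z(\cV,\delta):=\{\xi\in Z:\dist(\nu,\cV)\le\delta\}$. Let $\|v\|_{\cV,\delta}$ be the $L^p(dx)$-norm of the quadratic mean of $v$ over $x+\delta^{-1}(\B\cap\cV)$. This norm is translation invariant and is at most $\|v\|_p$. By Minkowski's inequality, replacing the mean by a weight of the type $\rho_{1/\delta}$ or $\varphi_\delta^2$ on $\cV$ gives an equivalent norm.

\begin{lemma}\label{lem:BG}
Let $[\,\cdot\,]$ be admissible and suppose that $\|u_\cT\|_p\le[u]$ for all $(l-1)$-narrow $w$-families. Let $\dim\cV=l$, and let $\delta$ be small in terms of $w$ and $\ve'$. Then every $w$-family with Fourier supports within $C\delta$ of $Z(\cV,\delta)$ satisfies
\[
 \|u_\cT\|_p\le C[u]+C(w,\ve')\,\delta^{-\ve'}\max_\tau\|u_\tau\|_{\cV,\delta}.
\]
The constants do not depend on $\cV$.
\end{lemma}

\begin{proof}
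Tile $\R^k$ by cubes $Q$ of side $w^{-4}$. Let $\varphi_Q$ be the tensor product of $\varphi$ rescaled to $Q$, so that $1\le\sum_Q\varphi_Q^p\le C$. Call $\tau$ significant for $Q$ if $\|\varphi_Qu_\tau\|_p$ is at least $w^{50}$ times the largest of these norms.

If the significant members of $\varphi_Qu$ form an $(l-1)$-narrow family, then the hypothesis and admissibility give $\|\varphi_Qu_\cT\|_p\le C[\varphi_Qu]$. These cubes contribute at most $C[u]^p$ to $\|u_\cT\|_p^p$.

For any other cube we can successively choose significant $\tau_1,\dots,\tau_l$ with $|\nu(\tau_1)\wedge\dots\wedge\nu(\tau_l)|\ge w^3$. By \eqref{eq:HY},
\[
 \|\varphi_Qu_\cT\|_p\le C(w)\prod_i\|\varphi_Qu_{\tau_i}\|_2^{1/l}.
\]
There are at most $C(w)$ such tuples, so we fix one. Split each $u_{\tau_i}$ by a smooth partition of unity in frequency into pieces $v_i$ supported in balls of radius $\varkappa$. The number $\varkappa$ will depend only on $w$ and $\ve'$. Translation invariance gives $\|v_i\|_{\cV,\delta}\le C\|u_{\tau_i}\|_{\cV,\delta}$. It thus remains to show
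\begin{equation}\label{eq:broad}
 \sum_Q\prod_i\|\varphi_Qv_i\|_2^{p/l}\le C(w,\ve')\,\delta^{-\ve'}\max_i\|v_i\|_{\cV,\delta}^p .
\end{equation}

The support of $\hat v_i$ is within $C\delta$ of the part $Z_i$ of $Z(\cV,\delta)$ in a ball of radius $2\varkappa$. Let $\pi_\cV$ be the orthogonal projection to $\cV$. Let $\nu_i$ be the value of $\pi_\cV\nu$ at a point of $Z_i$ nearest to that support. Then $|\nu_i-\nu(\tau_i)|\le Cw^4$. So the functionals $\nu_i\cdot\xi$ are coordinates on $\cV$, with distortion at most $C(w)$.

We check the hypothesis of Lemma~\ref{lem:multi} in these coordinates. For a ball $B\subset\cV$ of radius $\sigma$ consider
\[
 X:=\{\nu_i\cdot\xi:\ \xi\in Z_i,\ \pi_\cV\xi\in B\}.
\]
This is a union of boundedly many intervals. Choose a semialgebraic section $X\ni t\mapsto\xi(t)$ of bounded complexity. Its coordinates are smooth and monotone on boundedly many pieces. Hence $\int|\dot\xi|\le C$ and $\int|\pi_\cV\dot\xi|\le C\sigma$. Since $\dot\xi$ is tangent to the hypersurface,
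\[
 1=\nu_i\cdot\dot\xi=(\nu_i-\nu)\cdot\dot\xi\le C\varkappa|\pi_\cV\dot\xi|+\delta|\dot\xi| .
\]
Thus $|X|\le C(\varkappa\sigma+\delta)$. So $\pi_\cV\operatorname{supp}\hat v_i$ satisfies the hypothesis with a constant $C_0=C(w)$ which does not depend on $\varkappa$. We now take $\varkappa$ from Lemma~\ref{lem:multi}.

Let $\rho^\perp$ be the weight $\rho_1$ on $\cV^\perp$. The left-hand side of \eqref{eq:broad} is at most
\[
 C(w)\int_{\R^k}\prod_i\big(|v_i|^2*(\rho_1\otimes\rho^\perp)\big)^{p/2l}.
\]
For each $y\in\cV^\perp$ apply Lemma~\ref{lem:multi} to the functions $\cV\ni x\mapsto v_i(x,y-\cdot)\in L^2(\rho^\perp)$. Integration over $y$, followed by the inequalities of H\"older and Minkowski, gives \eqref{eq:broad}.
\end{proof}

\subsection{A partition adapted to the function}

We use two facts about polynomials on $\R^r$. Given finitely many weighted points and $D\ge1$, there is $P\ne0$ of degree at most $D$ such that each component of $\{P\ne0\}$ carries at most a fraction $CD^{-r}$ of the weight. This is \cite[Thm.~4.1]{GK15}, whose proof applies to weighted points. Moreover, a hypersurface of degree $D_0$ meets at most $C(D_0)D^{r-1}$ of these components \cite[Thm.~A.2]{SoT12}. Recall that $s=w^{c_1}$.

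\begin{lemma}\label{lem:part}
Let $D\ge2$ and let $\cT_w$ carry weights with total at most $1$. Then $\cT_w$ can be partitioned into sets $O$ with the following properties. Each $O$ has a level $n=n(O)\ge0$ with $D^n\le CD/s$, and an open cell $\tilde O$ with $O^s\subset\tilde O\subset\cG'$. For a constant $C_1$ independent of $D$ and $w$:
\begin{enumerate}
\item[(a)] $O$ has weight at most $(C_1D^{-r})^n$. It lies within $s$ of the zero set of a non-zero polynomial of degree at most $C_1D$.
\item[(b)] The cells of level $n$ are disjoint. A hypersurface $\Gamma$ as in \eqref{eq:loj} meets at most $\mu_1:=(C_1D^{r-1})^n$ of them.
\item[(c)] The cells of level $n$ cut out at most $\mu_2:=C_1(C_1D)^n$ intervals in total on any line in $\R^r$. The same holds for the sets $g^{-1}(\tilde O)$ on any line in $\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the cell $\cG'$ of level $0$ and all points. Given a cell with its points, take a partitioning polynomial for them. Multiply it by $O(D)$ linear factors whose zero sets cut a bounding cube of the cell into $D^r$ equal cubes, and call the product $P$.

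The points within $s$ of $\{P=0\}$ form the set $O$ belonging to this cell. The other points are passed on to the cells of the next level, which are the intersections of the given cell with the components of $\{P\ne0\}$. Cells of level $n$ have diameter $O(D^{-n})$, so the process stops as claimed.

Properties (a) and (b) follow by induction on $n$. For (c), note that the graph of $g$ over a line consists of boundedly many analytic arcs of algebraic curves of bounded degree. By B\'ezout's theorem, $P\circ g$ has $O(D)$ zeros on each arc or vanishes identically there. So each interval of one level gives rise to $O(D)$ intervals of the next.
\end{proof}

Given $\ve'>0$, we fix $D$ with $C_1^2\le D^{\ve'}$. Then $C_1^{2n}\le Cw^{-\ve'}$ at all levels. For small $w$ the seminorm
\[
 [u]_w^p:=\sum_OD^{r\,n(O)/3}\|u_O\|_p^p+\sum_\tau\|u_\tau\|_p^p
\]
is admissible, and so is $Cw^{-\ve'}[u]_w$ if $\ve'<1$.

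\begin{lemma}\label{lem:narrow}
Let $u$ be a $w$-family.
\begin{enumerate}
\item[(i)] If $u$ is $(k-2)$-narrow, then $\|u_\cT\|_p\le Cw^{-\ve'}[u]_w$.
\item[(ii)] If $u$ is $(k-1)$-narrow with subspace $\cV$, then $\|u_\cT\|_{\cV,w}\le Cw^{-\ve'}[u]_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(|\log w|)$ levels. So it suffices to bound the sum over the sets $O$ of one level $n$ by
\begin{equation}\label{eq:goal}
 Cw^{-\ve'/2}D^{rn/8}\Big(\sum_O\|u_O\|_p^p\Big)^{1/p}.
\end{equation}
By \eqref{eq:loj} and (b), at most $\mu_1$ of the $u_O$ are non-zero. We keep only these. We shall interpolate between the exponents $2$ and $q$, with $q$ large. The interpolation parameter for $p$ is $\vartheta=\frac18/(\frac12-\frac1q)$, which tends to $1/4$ as $q\to\infty$.

(i) If $r=1$, then $\mu_1\le Cw^{-\ve'/2}$ and the triangle inequality gives \eqref{eq:goal}.

Let $r\ge2$. Since $k-2\le2$ and $\nu=(g,\partial_b\phi,-1)$, all $\tau$ with $u_\tau\ne0$ are within $Cw$ of one line in $\R^r$. Let $e$ be its direction. The foot point of such a $\tau$ lies in one of the at most $\mu_2$ intervals $I=\,]g_0,g_1[$ from (c). Its distance from the endpoints is at least $s/2$.

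The function $\ell(g,b):=e\cdot H^{-1}a(g,b)$ is affine in $b$ and increases in the direction $e$ at rate at least $1/2$. The polyhedra
\[
 \{\xi:\ b\in\cB',\ \ell(g_0,b)<e\cdot H^{-1}a<\ell(g_1,b)\}
\]
are therefore disjoint. As $w\ll s$, each of them contains the Fourier supports of the $u_\tau$ with foot point in its interval. Let $P_I$ be the corresponding Fourier projections, and let $O(I)$ be the set whose cell contains $I$. Then $\sum_Ou_O=\sum_IP_Iu_{O(I)}$.

The polyhedra have boundedly many faces, so $\|P_I\|_{q\to q}\le C_q$ by the theorem of M.~Riesz. The map $(h_O)\mapsto\sum_IP_Ih_{O(I)}$ thus has norm at most $1$ from $\ell^2L^2$ to $L^2$, and at most $C_q\mu_2$ from $\ell^qL^q$ to $L^q$. Its norm at $p$ is at most $C\mu_2^\vartheta\le Cw^{-\ve'/2}D^{n/4}$. This gives \eqref{eq:goal}, because $r\ge2$.

(ii) Let $e$ be a unit normal to $\cV$. Write $X_q:=L^q(\R e;L^2(\cV))$. For $\zeta\in\cV$ consider the maximal dyadic intervals of length at least $w$ in
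\[
 \{t:\ \zeta+te\in g^{-1}(\tilde O)\}.
\]
Let $P_O$ be the Fourier projection to the union of the corresponding segments, over all $\zeta$. The map $\mathcal S:(h_O)\mapsto\sum_OP_Oh_O$ has norm at most $1$ from $\ell^2X_2$ to $X_2$.

By (c), each line $\zeta+\R e$ carries at most $C\mu_2|\log w|$ of the segments. Plancherel's theorem on $\cV$ and the Cauchy--Schwarz inequality give, at each point of $\R e$,
\[
 \|\mathcal Sh\|_{L^2(\cV)}^2\le C\mu_2|\log w|\sum_O\sum_I\|1_I(-i\partial_e)h_O\|_{L^2(\cV)}^2 .
\]
Here $I$ runs over all dyadic intervals with length in $[w,C]$.

For disjoint intervals and $2\le q<\infty$ one has $\|(\sum_I|1_I(-i\partial)h|^2)^{1/2}\|_q\le C_q\|h\|_q$ on $\R$ \cite{RdF85}. Like every such linear estimate, this extends to Hilbert-space valued $h$. We apply it for each dyadic length. It follows that $\mathcal S$ has norm at most $C_q|\log w|(\mu_1\mu_2)^{1/2}$ from $\ell^qX_q$ to $X_q$. Since $\mu_1\mu_2\le Cw^{-\ve'}D^{rn}$, its norm at $p$ is at most $Cw^{-\ve'/2}D^{rn/8}$.

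Finally let $h_O:=\varphi_w(\pi_\cV\cdot-z)\,u_O$, where $z\in\cV$ and $\varphi_w$ is the function from \eqref{eq:LO} on $\cV$ with all $s_i=w$. Then $P_Oh_O=h_O$, because $w\ll s$. Integrate the $p$-th power of the resulting inequality over $z$. This gives \eqref{eq:goal} with $\|\cdot\|_{\cV,w}$ on both sides, and $\|u_O\|_{\cV,w}\le\|u_O\|_p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:neg} -- final part}

Fix $\ve$, put $\ve':=c_1\ve/8$, and choose scales $1\gg w'\gg w\gg\delta$ in this order. We may assume that $\Omega$ lies in a fixed ball.

Let $v\in L^2(\R^d)$ be normalised, with $\hat v=0$ outside $\Omega$ and outside the $\delta$-neighbourhood of the patch. Assign each frequency to a point $\tau\in\cT_w$ nearest to its value of $g$. This gives an orthogonal decomposition $v=\sum_\tau u_\tau$. We identify each $\tau'\in\cT_{w'}$ with the set of those $\tau\in\cT_w$ which are nearest to it, breaking ties arbitrarily. In this way every $w$-family defines a $w'$-family. Apply Lemma~\ref{lem:part} at both scales, with the weights $\|u_\tau\|_2^2$ and $\|u_{\tau'}\|_2^2$.

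Consider first any $(k-1)$-narrow $w$-family $\tilde u$. By Lemma~\ref{lem:narrow}(i) we may apply Lemma~\ref{lem:BG} at scale $w'$, with $l=k-1$ and with $w$ in place of $\delta$. We estimate its last term by Lemma~\ref{lem:narrow}(ii). The result is
\[
 \|\tilde u_\cT\|_p^p\le[\tilde u]_*^p:=C\,w'^{-p\ve'}[\tilde u]_{w'}^p
 +C(w')\,w^{-2p\ve'}\sum_{\tau'}[1_{\tau'}\tilde u]_w^p .
\]
For small $w$ the seminorm $[\,\cdot\,]_*$ is admissible. So Lemma~\ref{lem:BG} applies at scale $w$ with $\cV=\R^k$. Together with \eqref{eq:LO} it gives
\begin{equation}\label{eq:final}
 \|v\|_p\le C[u]_*+C(w)\,\delta^{-\ve'}\Big(\sum_{\tau,Q}\|(u_\tau)_Q\|_p^2\Big)^{1/2},
\end{equation}
where $Q$ runs over a grid of frequency cubes of side $2\delta$ in $\R^k$. So far the other $d-k$ variables were fixed. Taking the $L^p$-norm in them shows that \eqref{eq:final} also holds with norms on $\R^d$.

Each $(u_\tau)_Q$ has its frequencies in the intersection of $\Omega$ with a convex set of volume $O(\delta^k)$. By orthogonality, the last term in \eqref{eq:final} is at most $C(w)\delta^{\ve}A_\ve(\Omega)$.

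By (a), the frequencies of each $u_O$ lie within $Cs$ of a set $\{P(g(a,b))=0\}$. This set does not involve $\xi_k$, so it is contained in a $(k-1)$-cylinder whose degree depends only on $D$ and the patch. The same is true for each $u_\tau$. Lemma~\ref{lem:wall} and the bound on the weights in (a) give
\[
 [u]_w^p\le C\big(s^{\ve/2}A_\ve(\Omega)\big)^p\sum_nC_1^{n/3},
\]
where we used $\|u_O\|_2^p\le(C_1D^{-r})^{n/3}\|u_O\|_2^2$. Hence $[u]_w\le Cw^{3\ve'}A_\ve(\Omega)$. The same bound holds for $1_{\tau'}u$, and with $w'$ in place of $w$. Altogether,
\[
 \|v\|_p\le\big(Cw'^{2\ve'}+C(w')\,w^{\ve'}+C(w)\,\delta^{\ve}\big)A_\ve(\Omega).
\]
The constants depend neither on $v$ nor on $\Omega$. The bracket becomes arbitrarily small if $w'$, $w$ and $\delta$ are chosen small in this order. So the patch is negligible, and the induction is complete. \qed

\begin{thebibliography}{GMO24}

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real algebraic geometry}. Springer, 1998.

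\bibitem[BCT06]{BCT06} J.~Bennett, A.~Carbery, and T.~Tao. On the multilinear restriction and Kakeya conjectures. \emph{Acta Math.}, 196:261--302, 2006.

\bibitem[BD15]{BD15} J.~Bourgain and C.~Demeter. The proof of the $\ell^2$ decoupling conjecture. \emph{Ann. of Math.}, 182:351--389, 2015.

\bibitem[BG11]{BG11} J.~Bourgain and L.~Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{Geom. Funct. Anal.}, 21:1239--1295, 2011.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration inequalities}. Oxford University Press, 2013.

\bibitem[Buc05]{Buc05} A.~Buchholz. Optimal constants in Khintchine type inequalities for fermions, Rademachers and $q$-Gaussian operators. \emph{Bull. Pol. Acad. Sci. Math.}, 53:315--321, 2005.

\bibitem[DV75]{DV75} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotics for the Wiener sausage. \emph{Commun. Pure Appl. Math.}, 28:525--565, 1975.

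\bibitem[GK15]{GK15} L.~Guth and N.~H. Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.

\bibitem[GMO24]{GMO24} L.~Guth, D.~Maldague, and C.~Oh. $\ell^2$ decoupling theorem for surfaces in $\R^3$. arXiv:2403.18431.

\bibitem[Gut15]{Gut15} L.~Guth. A short proof of the multilinear Kakeya inequality. \emph{Math. Proc. Cambridge Philos. Soc.}, 158:147--153, 2015.

\bibitem[Gut16]{Gut16} L.~Guth. A restriction estimate using polynomial partitioning. \emph{J. Amer. Math. Soc.}, 29:371--413, 2016.

\bibitem[Klo99]{Klo99} F.~Klopp. Internal Lifshits tails for random perturbations of periodic Schr\"odinger operators. \emph{Duke Math. J.}, 98:335--396, 1999.

\bibitem[Klo02]{Klo02} F.~Klopp. Internal Lifshitz tails for long range single site potentials. \emph{J. Math. Phys.}, 43:2948--2958, 2002.

\bibitem[KS86]{KS86} W.~Kirsch and B.~Simon. Lifshitz tails for periodic plus random potentials. \emph{J. Stat. Phys.}, 42:799--808, 1986.

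\bibitem[Kuc16]{Kuc16} P.~Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.}, 53:343--414, 2016.

\bibitem[KW05]{KW05} W.~Kirsch and S.~Warzel. Lifshits tails caused by anisotropic decay: the emergence of a quantum-classical regime. \emph{Math. Phys. Anal. Geom.}, 8:257--285, 2005. arXiv:math-ph/0310033.

\bibitem[KWo02]{KWo02} F.~Klopp and T.~Wolff. Lifshitz tails for 2-dimensional random Schr\"odinger operators. \emph{J. Anal. Math.}, 88:63--147, 2002.

\bibitem[Lif63]{Lif63} I.~M. Lifshitz. Structure of the energy spectrum of the impurity bands in disordered solid solutions. \emph{Sov. Phys. JETP}, 17:1159--1170, 1963.

\bibitem[LP86]{LP86} F.~Lust-Piquard. In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$. \emph{C. R. Acad. Sci. Paris S\'er. I}, 303:289--292, 1986.

\bibitem[LY21]{LY21} J.~Li and T.~Yang. Decoupling for smooth surfaces in $\R^3$. Preprint, 2021.

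\bibitem[Mez87]{Mez87} G.~A. Mezincescu. Lifschitz singularities for periodic operators plus random potentials. \emph{J. Stat. Phys.}, 49:1181--1190, 1987.

\bibitem[Mil94]{Mil94} C.~Miller. Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic}, 68:79--94, 1994.

\bibitem[Pas77]{Pas77} L.~A. Pastur. Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential. \emph{Theor. Math. Phys.}, 32:615--620, 1977.

\bibitem[PF92]{PF92} L.~Pastur and A.~Figotin. \emph{Spectra of random and almost-periodic operators}. Springer, 1992.

\bibitem[RdF85]{RdF85} J.~L. Rubio de Francia. A Littlewood--Paley inequality for arbitrary intervals. \emph{Rev. Mat. Iberoamericana}, 1(2):1--14, 1985.

\bibitem[SoT12]{SoT12} J.~Solymosi and T.~Tao. An incidence theorem in higher dimensions. \emph{Discrete Comput. Geom.}, 48:255--280, 2012.

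\bibitem[ST20]{ST20} A.~Seelmann and M.~T\"aufer. Band edge localization beyond regular Floquet eigenvalues. \emph{Ann. Henri Poincar\'e}, 21:2151--2166, 2020.

\bibitem[SVW98]{SVW98} C.~Shubin, R.~Vakilian, and T.~Wolff. Some harmonic analysis questions suggested by Anderson--Bernoulli models. \emph{Geom. Funct. Anal.}, 8:932--964, 1998.

\bibitem[Tho73]{Tho73} L.~E. Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Commun. Math. Phys.}, 33:335--343, 1973.

\bibitem[TY26]{TY26} Z.~Tao and M.~Yang. Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate. arXiv:2608.30189.

\bibitem[YC04]{YC04} Y.~Yomdin and G.~Comte. \emph{Tame geometry with application in smooth analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}

\end{document}
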